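# Outage-Constrained Transmit Optimization for the Multi-User Downlink: A Constant-Factor Convex Solution and the Hardness of Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies a multiple-antenna base-station that knows its users' channels up to complex Gaussian errors. It minimizes its power subject to target signal-to-interference-plus-noise ratios (SINR) and outage probabilities. This nonconvex problem is usually replaced by a conservative one whose loss is unknown. We show that a single randomized semidefinite program of polynomial size nearly solves it, for arbitrary channel estimates, error covariances, and numbers of users and antennas. The resulting transmit covariances meet every target with outage probability at most $\rho$. Their power does not exceed the global optimum for an outage probability arbitrarily close to $\rho(2-\rho)/e$. The only loss is thus a factor in outage that tends to $e/2\approx1.36$. No constant guarantee is possible for single-stream beamforming unless P = NP. For small $\rho$, that problem remains NP-hard when the power, the SINR targets and the outage probability are all relaxed by a factor of order $\rho^{-1/11}$, while an SINR loss polynomial in $1/\rho$ is achievable. Finally, for white errors, balanced powers and high targets, the convex solution yields asymptotically optimal beamformers.

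## I. Introduction

A base-station can serve several users at once only if it knows their channels well enough to control their mutual interference. With limited feedback or noisy training this knowledge is inexact, and a fixed-rate link fails with some probability. The basic design question is how little power keeps each user's failure probability below a prescribed level.

Khoshnevis and Yu [1] pose this question for limited-feedback systems. To make it tractable, they pass to a worst-case design, fix the beams by zero-forcing, and derive bit allocation laws from an upper bound on the power. Most later work also replaces the outage constraints by stronger ones. The resulting designs are safe, but their distance from the best design is unknown. This paper asks how closely the outage-constrained problem itself can be solved in polynomial time.

### A. Related Work

Conservative designs for Gaussian errors appear in [2] and [3]. The latter works with transmit covariances and gives three convex restrictions, based on sphere bounding and on large-deviation inequalities. Subsequent work reduces the conservatism numerically [4], optimizes the powers for fixed beam directions [5], or uses offset-based and learned designs [6], [7]. The analysis in [8] concerns the worst-case problem, and describes the outage-based one as very hard. To our knowledge, no polynomial-time method has been shown to come within a constant factor of its optimum, and no inapproximability result is known for it. The NP-hardness results of [9] concern the interference channel, where the transmitters do not share their antennas.

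Our convex program uses the conditional value-at-risk (CVaR) restriction of Rockafellar and Uryasev [10] and of Nemirovski and Shapiro [11]. The factor $e$ for log-concave tails goes back to Grünbaum [12] and Pinelis [13], and the shape of the noncentral chi-square density is described in [14]. These tools are not ours. What we add is that they apply to every complex Gaussian SINR constraint and give a two-sided guarantee, together with a sample bound independent of the signal-to-noise ratio and the results on beamforming.

### B. System Model

A base-station with $M$ antennas serves $K$ single-antenna users. User $k$ has channel $\mathbf h_k\in\mathbb C^M$, noise power $\sigma_k^2>0$ and target SINR $\gamma_k>0$.

*Assumptions:*

- **A1.** Given the information at the base-station, $\mathbf h_k\sim\mathcal{CN}(\hat{\mathbf h}_k,\boldsymbol\Sigma_k)$. The estimate may be zero and the covariance may be singular.
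- **A2.** The users' signals are independent and Gaussian, with covariances $\mathbf S_k\succeq0$. Interference is treated as noise. *Beamforming* is the special case $\mathbf S_k=\mathbf w_k\mathbf w_k^H$.
- **A3.** Channels are fixed over a transmission block. Probabilities are conditional on the base-station's information for that block.

Assumption A1 holds for Gaussian channels under linear estimation or analog feedback. It can also be realized exactly with digital feedback. Using common randomness, a user can convey a jointly Gaussian estimate with at most $I+\log_2(I+1)+5$ bits on average, where $I$ is the mutual information between the channel and the estimate [15].

### C. Problem Formulation

For $\mathbf S=(\mathbf S_1,\dots,\mathbf S_K)$, define the interference-plus-noise power and the *deficit* of user $k$:

$$N_k=\sigma_k^2+\sum_{l\ne k}\mathbf h_k^H\mathbf S_l\mathbf h_k,\qquad L_k(\mathbf S)=N_k-\frac{\mathbf h_k^H\mathbf S_k\mathbf h_k}{\gamma_k}.\tag{1}$$

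User $k$ is in outage exactly when $L_k(\mathbf S)>0$. Let $\mathcal S$ be the set of positive semidefinite tuples. We allow $\mathcal S$ to be restricted by linear side constraints, such as per-antenna power limits. For $\boldsymbol\rho=(\rho_1,\dots,\rho_K)$, put

$$\mathcal F(\boldsymbol\rho)=\{\mathbf S\in\mathcal S:\ \Pr[L_k(\mathbf S)>0]\le\rho_k\text{ for all }k\}.$$

The design problem is

$$P^\star(\boldsymbol\rho)=\inf_{\mathbf S\in\mathcal F(\boldsymbol\rho)}\ \sum_k\operatorname{tr}\mathbf S_k.\tag{2}$$

We write $P^\star(\rho)$ when all the levels are equal. As is customary, solving a semidefinite program (SDP) of polynomial size is counted as polynomial time.

### D. Proposed Approach

The deficit is an indefinite quadratic function of the channel, yet its distribution is always log-concave. We use this to enclose a convex set between two outage-constrained sets. The results are as follows.

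1. One SDP solves (2) with no loss in power or SINR, and with a loss in outage arbitrarily close to $e/(2-\rho)$ (Theorems 1 and 2).
2. Some loss is unavoidable when side constraints are present, since the exact problem is then NP-hard at every outage level (Theorem 3).
3. For beamforming, the best SINR loss attainable in polynomial time is $\rho^{-\Theta(1)}$, unless P = NP (Theorems 4 and 5).
4. For white errors, balanced powers and high targets, the SDP gives beamformers that meet the outage level exactly with a vanishing SINR loss (Theorem 6).

### E. Organization of the Paper

Section II shows why the standard restrictions admit no such guarantee. Section III studies the deficit. Sections IV and V give the convex approximation and its computation. Section VI treats beamforming, Section VII checks the constant on examples, and Section VIII concludes.

*Notations:* We write $x_+=\max(x,0)$. The vector $\mathbf u_i$ is the $i$th coordinate vector, and $e$ is Euler's number.

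## II. Existing Restrictions: The Loss Is Unbounded

Take $M=K=1$, $h\sim\mathcal{CN}(0,1)$ and $\gamma=\sigma^2=1$. Power $S$ gives outage probability $1-e^{-1/S}$, so every outage level is feasible.

Sphere bounding asks for the target to be met on a ball around the estimate. This ball contains $h=0$, so the restriction is infeasible. The Bernstein-type restriction of [3] requires

$$S\left(1-\sqrt{2\ln(1/\rho)}\right)\ge1,$$

which is infeasible for $\rho\le e^{-1/2}$. Both methods can therefore fail even when designs with arbitrarily small outage exist.

## III. Distribution of the Deficit

Call a real random variable *log-concave* if it is constant or has a log-concave density.

**Lemma 1.** *Let $\mathbf h$ be a complex Gaussian vector as in A1, let $\mathbf A$ be Hermitian, and let $c$ be real. Then $\mathbf h^H\mathbf A\mathbf h+2\operatorname{Re}(\mathbf b^H\mathbf h)+c$ is log-concave for every $\mathbf b$.*

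*Proof:* See Appendix A. ∎

No definiteness is assumed. The lemma does rely on complex channels, since the square of a real standard Gaussian is not log-concave.

For a log-concave $X$ and $0<u<1$, let $Q(u)$ be the upper quantile, defined by $\Pr[X>Q(u)]=u$. If $X$ is constant, let $Q\equiv X$. In both cases,

$$\Pr[X>0]\le u\iff Q(u)\le0.\tag{3}$$

Put $q(v)=Q(e^{-v})$ for $v>0$.

**Lemma 2.** *Let $X$ be log-concave with standard deviation $s$.*

- *(a) The function $q$ is nondecreasing and concave. The function $w\mapsto Q(1-e^w)$ is nondecreasing and convex on $w<0$.*
- *(b) $Q(u')-Q(u)\ge s(u-u')$ for $u'<u$.*
- *(c) $\mathbb EX\le Q(1/e)$.*
- *(d) If $X\ge0$, then $q(v)/v$ is nonincreasing and $q(v)\le(1+v)\mathbb EX$. Moreover, $q(v)\ge v\,\mathbb EX$ for $v\le1$.*

*Proof:* See Appendix A. ∎

## IV. Convex Approximation of the Outage Constraints

For $0<\beta<1$, the conditional value-at-risk has two equivalent forms [10]:

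$$C_\beta(X)=\int_0^1Q(\beta u)\,du=\min_{t\in\mathbb R}\left\{t+\frac1\beta\,\mathbb E(X-t)_+\right\}.\tag{4}$$

The second form is convex in $X$, and $L_k$ is affine in $\mathbf S$. Hence the set

$$\mathcal C(\boldsymbol\beta)=\{\mathbf S\in\mathcal S:\ C_{\beta_k}(L_k(\mathbf S))\le0\text{ for all }k\}$$

is convex. The usual choice is $\beta_k=\rho_k$. Log-concavity allows us to nearly double this level, and it also limits what the restriction can exclude.

**Theorem 1.** *Let $0<\rho_k<1$ and $\beta_k=\rho_k(2-\rho_k)$. For all channel estimates and error covariances,*

$$\mathcal F(\boldsymbol\beta/e)\ \subseteq\ \mathcal C(\boldsymbol\beta)\ \subseteq\ \mathcal F(\boldsymbol\rho).\tag{5}$$

*Proof:* See Appendix B. ∎

**Corollary 1.** *The minimum power over $\mathcal C(\boldsymbol\beta)$ lies between $P^\star(\boldsymbol\rho)$ and $P^\star(\boldsymbol\beta/e)$.*

The two outage levels differ by the factor $e/(2-\rho_k)$. This is about $1.43$ at $\rho_k=0.1$ and $1.37$ at $\rho_k=0.01$. For example, the convex design for $1\%$ outage uses no more power than any design with $0.73\%$ outage.

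Taking $\beta_k=e\rho_k<1$ instead makes the convex program a *relaxation* of (2). Its value is then a lower bound against which any other design can be certified.

The proof uses only that each deficit is affine in the design and Hermitian quadratic in a complex Gaussian vector. The theorem therefore applies unchanged to multi-cell and multicast covariance design, and to probabilistic interference limits.

## V. Computation by a Single Semidefinite Program

Let $\rho_k\le1/4$. Fix an accuracy $\epsilon\in(0,1/2)$ and a failure probability $\delta\in(0,1)$. Put

$$b_k=\frac{\rho_k(2-\rho_k)}{1+\epsilon},\qquad m_k=\left\lceil\left(\frac{8K(M+1+2/b_k)}{\delta\,\epsilon\,b_k^2}\right)^{2}\right\rceil.$$

Draw $m_k$ independent samples of $\mathbf h_k$, and let $L_{k,i}(\mathbf S)$ be the deficit at the $i$th sample. Consider the SDP

$$\begin{aligned}\min_{\mathbf S\in\mathcal S,\ t_k,\ z_{k,i}}\quad&\sum_k\operatorname{tr}\mathbf S_k\\ \text{s.t.}\quad&b_km_kt_k+\sum_{i=1}^{m_k}z_{k,i}\le0,\\&z_{k,i}\ge0,\qquad z_{k,i}\ge L_{k,i}(\mathbf S)-t_k.\end{aligned}\tag{6}$$

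**Theorem 2.** *Let*

$$\rho_k'=\frac{1-\epsilon}{1+\epsilon}\cdot\frac{2-\rho_k}{e}\cdot\rho_k.$$

*With probability at least $1-\delta$, the set of tuples $\mathbf S$ feasible for (6) contains $\mathcal F(\boldsymbol\rho')$ and is contained in $\mathcal F(\boldsymbol\rho)$. In particular, if $P^\star(\boldsymbol\rho')<\infty$, then (6) returns a design that meets all the outage constraints with power at most $P^\star(\boldsymbol\rho')$.*

*Proof:* See Appendix C. ∎

The size of (6) is polynomial in $M$, $K$, $1/\epsilon$, $1/\delta$ and $\max_k1/\rho_k$. It does not depend on the channel gains, the targets or the optimal power. The sample size is chosen for a short proof, and we have not tried to minimize it.

In this generality, the outage factor cannot be reduced to one.

**Theorem 3.** *Fix a rational $\rho\in(0,1)$. If $\mathcal S$ may include linear side constraints, it is NP-hard to decide whether $\mathcal F(\rho,\dots,\rho)$ is nonempty.*

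*Proof:* See Appendix D. ∎

## VI. Single-Stream Beamforming

The covariances returned by (6) may have rank greater than one. We now require rank one, and take a common outage level $\rho$. Theorems 4 and 5 involve no side constraints.

### A. Hardness of Approximation

**Theorem 4.** *There is a universal constant $c>0$ with the following property. Fix a rational $\rho>0$ and an integer $\alpha\ge1$ with $\alpha^{11}\rho\le c$. Given an instance and a power budget $P$, it is NP-hard to distinguish between the following cases.*

- *(i) Some beamformers of power at most $P$ meet the targets $\gamma_k$ with outage probabilities at most $\rho$.*
- *(ii) No beamformers of power at most $\alpha P$ meet the targets $\gamma_k/\alpha$ with outage probabilities at most $\alpha\rho$.*

*Proof:* See Appendix E. ∎

The difficulty comes from deep fades. A user's single beam occasionally vanishes at its receiver, and the user is then in outage unless most of the interference fades with it. In our construction, this forces certain pairs of antennas to use very different powers. Choosing the power levels amounts to coloring a graph.

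By Theorem 2, allowing several streams per user removes the difficulty. The base-station can then efficiently match the power of the best beamformers, at the small cost in outage stated there, even though it cannot efficiently find them.

A polynomial dependence on $1/\rho$ is the right order. Put

$$\Lambda=1+\ln(2/\rho).$$

**Theorem 5.** *Let $\rho\le1/e$ and $P^\star(\rho)<\infty$. One can find in polynomial time beamformers of power at most $P^\star(\rho)$ that meet the targets $\gamma_k\rho/(2\Lambda)$ with outage probabilities at most $\rho$.*

*Proof:* See Appendix F. ∎

### B. Asymptotically Optimal Beamformers

The hard instances use correlated errors and users with no channel estimate. Suppose instead that $\mathcal S$ is defined by the linear constraints

$$\operatorname{tr}(\boldsymbol\Sigma_k\mathbf S_k)\le\mathbb EN_k,\qquad1\le k\le K.\tag{7}$$

These say that the part of a user's own signal carried by the channel error is, on average, at most its interference-plus-noise power. For white errors, $\boldsymbol\Sigma_k=\varepsilon_k^2\mathbf I$, they hold whenever no user takes more than half of the total power.

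**Theorem 6.** *Let $\mathcal S$ be defined by (7), and assume $P^\star(\rho)<\infty$ over this set. Let $\rho\le0.1$, $\gamma_k>1+\Lambda$ and $\eta_k=\sqrt{\Lambda/(\gamma_k-1)}$. Solve (6) at outage level $1.5\rho$ with $\epsilon=0.01$, and put*

$$\mathbf w_k=\frac{\mathbf S_k\hat{\mathbf h}_k}{\sqrt{\hat{\mathbf h}_k^H\mathbf S_k\hat{\mathbf h}_k}}.$$

*With probability at least $1-\delta$, these beamformers have power at most $P^\star(\rho)$, and they meet the targets*

$$\gamma_k\left(\frac{1-\eta_k}{1+\eta_k}\right)^2\frac{\ln(1/(2\rho))}{\ln(2/\rho)}\tag{8}$$

*with outage probabilities at most $\rho$.*

*Proof:* See Appendix G. ∎

The loss in (8) vanishes as $\rho\to0$ and $\gamma_k/\ln(1/\rho)\to\infty$, uniformly in $M$, $K$ and the channel estimates.

## VII. Analytical Validation

Two examples show that both inclusions in (5) are essentially tight. Let $E$ be a unit exponential variable and $\beta=\rho(2-\rho)$.

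*1) Outage caused by fading.* The user of Section II has a deficit proportional to $t-E$, where $t=1/S$. The condition $C_\beta(t-E)=0$ gives

$$t=1+\frac{1-\beta}{\beta}\ln(1-\beta)=\rho+O(\rho^2).$$

The actual outage probability is $\rho+O(\rho^2)$. The convex design is thus asymptotically optimal on the instance where the restrictions of Section II are infeasible.

*2) Outage caused by interference.* A deterministic signal and one Rayleigh interferer give a deficit proportional to $E-t$. The condition $C_\beta(E-t)=0$ gives $t=1+\ln(1/\beta)$. The actual outage probability is exactly $\beta/e$.

Consequently, no other choice of $\beta$ as a function of $\rho$ improves the limiting factor $e/2$ in (5).

## VIII. Concluding Remarks

Under complex Gaussian errors, outage-constrained covariance design is convex up to a factor of about $1.4$ in the outage probability. Its single-stream version has no constant-factor approximation unless P = NP.

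Several questions remain open:

- We do not know whether another polynomial-time method can beat $e/2$, or whether exact covariance design is hard without side constraints.
- The constant $c$ in Theorem 4 is very small, and the exponents in Theorems 4 and 5 do not match.
- We do not treat real channels, the non-Gaussian errors of a fixed quantization codebook, or the sharing of the outage budget across blocks. All three are present in [1].

## Appendix

### A. Proofs of Lemmas 1 and 2

Write $\mathbf h=\hat{\mathbf h}+\boldsymbol\Sigma^{1/2}\mathbf x$ with $\mathbf x\sim\mathcal{CN}(\mathbf 0,\mathbf I)$, and diagonalize the quadratic part by a unitary change of $\mathbf x$. The variable in Lemma 1 becomes a constant plus a sum of independent terms. Each term is a real Gaussian or has the form $\lambda|x_j+c_j|^2$.

The density of $|x_j+c_j|^2$ on $t>0$ is $e^{-|c_j|^2-t}I_0(2|c_j|\sqrt t)$. If $\zeta_n$ are the positive zeros of the Bessel function $J_0$, then

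$$I_0(2|c_j|\sqrt t)=\prod_n\left(1+\frac{4|c_j|^2t}{\zeta_n^2}\right).$$

Each factor is log-concave, so the density is log-concave. Log-concavity is preserved by real scaling and by convolution [16]. This proves Lemma 1.

Lemma 2 is immediate for constants, so let $X$ have a density.

(a) The distribution function $F$ and the tail $1-F$ are log-concave [16]. Thus $q$ is the inverse of the increasing convex function $-\ln(1-F)$. Likewise, $w\mapsto Q(1-e^w)$ is the inverse of the increasing concave function $\ln F$.

(b) A log-concave density with standard deviation $s$ is bounded by $1/s$ [16, Lemma 5.5]. An interval of probability $u-u'$ therefore has length at least $s(u-u')$.

(c) The variable $X$ has the law of $q(E)$, with $E$ unit exponential. Jensen's inequality gives $\mathbb EX\le q(1)$.

(d) A nonnegative concave function on $(0,\infty)$ has $q(v)/v$ nonincreasing. Hence $q(w)\ge q(v)\min(w/v,1)$ for all $w>0$. Integrating against $e^{-w}$ gives

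$$\mathbb EX\ge q(v)\,\frac{1-e^{-v}}{v}\ge\frac{q(v)}{1+v}.$$

For $v\le1$, we have $q(v)\ge v\,q(1)\ge v\,\mathbb EX$ by (c). ∎

### B. Proof of Theorem 1

We show that every log-concave $X$ satisfies

$$Q\left(1-\sqrt{1-\beta}\right)\le C_\beta(X)\le Q(\beta/e).\tag{9}$$

Let $U$ be uniform on $(0,1)$, so that $C_\beta(X)=\mathbb E\,Q(\beta U)$. Since $\mathbb E[-\ln U]=1$, the concavity of $q$ gives

$$C_\beta(X)=\mathbb E\,q(-\ln\beta-\ln U)\le q(1-\ln\beta)=Q(\beta/e).$$

For the lower bound, put $g(w)=Q(1-e^w)$, which is convex and nondecreasing. The concavity of the logarithm gives $\ln(1-\beta U)\ge U\ln(1-\beta)$. Therefore

$$C_\beta(X)=\mathbb E\,g(\ln(1-\beta U))\ge g\left(\tfrac12\ln(1-\beta)\right)=Q\left(1-\sqrt{1-\beta}\right).$$

For $\beta=\rho(2-\rho)$ we have $1-\sqrt{1-\beta}=\rho$. Each $L_k(\mathbf S)$ is log-concave by Lemma 1, so (3) and (9) give both inclusions. ∎

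### C. Proof of Theorem 2

Fix a user and drop its index. Note that $b\le1/2$. Let $\hat C_b$ be the minimum in (4) with the expectation replaced by the sample mean $\hat{\mathbb E}$. The constraints of (6) say exactly that $\hat C_b(L)\le0$.

*Step 1: A uniform sampling bound.* Write $\mathbf h=\hat{\mathbf h}+\boldsymbol\Sigma^{1/2}\mathbf x$ as before. The centered Hermitian quadratic polynomials in $\mathbf x$ form a real space of dimension $d=M^2+2M$. Let $\boldsymbol\xi(\mathbf x)\in\mathbb R^d$ list an orthonormal basis of this space. Put $T=2/b$ and

$$D=\sup_{\|\mathbf a\|\le1,\ |t|\le T}\left|(\hat{\mathbb E}-\mathbb E)(\mathbf a^T\boldsymbol\xi-t)_+\right|.$$

Let $r_i$ be independent random signs. Symmetrization costs a factor of two. So does the contraction principle for the 1-Lipschitz function $(\cdot)_+$, which vanishes at zero [17, Theorem 4.12]. Hence

$$\mathbb ED\le4\,\mathbb E\Big\|\frac1m\sum_ir_i\boldsymbol\xi(\mathbf x_i)\Big\|+4T\,\mathbb E\Big|\frac1m\sum_ir_i\Big|\le\frac{4(M+1+T)}{\sqrt m}.$$

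By Markov's inequality and the choice of $m$, we have $D\le\epsilon b^2/2$ except with probability $\delta/K$. We assume from now on that this holds for every user.

*Step 2: The error in CVaR.* Let $Y=\mathbf a^T\boldsymbol\xi$ with $\|\mathbf a\|=1$, and put $\Phi(t)=t+\mathbb E(Y-t)_+/b$. Since $Y$ has mean zero and variance one,

$$\Phi(0)\le\frac1{2b},\qquad\Phi(T)\ge T,\qquad\Phi(-T)\ge\left(\frac1b-1\right)T\ge T.$$

The sample version of $\Phi$ differs from $\Phi$ by at most $\epsilon b/2$ on $[-T,T]$. Both functions are convex and are larger at $\pm T$ than at $0$. Both therefore attain their minima in $[-T,T]$, and $|\hat C_b(Y)-C_b(Y)|\le\epsilon b/2$.

Every deficit has the form $L=\mathbb EL+sY$, where $s$ is its standard deviation. Both versions of CVaR commute with shifts and with positive scaling. Thus, simultaneously for all $\mathbf S$,

$$|\hat C_b(L)-C_b(L)|\le s\epsilon b/2.\tag{10}$$

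*Step 3: Absorbing the error in the level.* By (4) and Lemma 2(b),

$$C_{\beta'}(L)-C_\beta(L)\ge s(\beta-\beta')/2\qquad\text{for }\beta'<\beta.$$

Combining this with (10) removes the dependence on $s$:

$$C_{(1+\epsilon)b}(L)\le\hat C_b(L)\le C_{(1-\epsilon)b}(L).$$

Finally, $(1+\epsilon)b=\rho(2-\rho)$ and $(1-\epsilon)b=e\rho'$. So (9) gives $Q(\rho)\le\hat C_b(L)\le Q(\rho')$, and (3) completes the proof. ∎

### D. Proof of Theorem 3

We reduce from 3SAT. Put $a=\rho/2$. Since $(1+a)(1-\rho)<1$, there is a rational $\nu>0$ with

$$1+a\le\frac{e^{-\nu}}{1-\rho}\le1+a+\frac{a^2}{8}.$$

Give each Boolean variable three antennas and two users, both with target $1$. These users' channels and covariances vanish on all other antennas.

- The first user has channel $\mathcal{CN}(\mathbf 0,\mathbf I_3)$ and noise power $\nu$. Its covariance is constrained to be $\operatorname{diag}(1,0,0)$.
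- The second user has the deterministic channel $(0,1,1)$ and noise power $a$. Its covariance is constrained to be $\operatorname{diag}(0,az,a(1-z))$ with $0\le z\le1$.

The second user always meets its target. With independent unit exponentials $E_j$, the first succeeds with probability

$$\Pr[E_1\ge\nu+azE_2+a(1-z)E_3]=\frac{e^{-\nu}}{1+a+a^2z(1-z)}.$$

Its outage constraint therefore holds for $z\in\{0,1\}$. It also forces $z(1-z)\le1/8$, so that $z<0.15$ or $z>0.85$.

Give the two literals of the variable the values $z$ and $1-z$. For each clause, require its three literal values to sum to at least one. A satisfying assignment gives a feasible design. Conversely, in a feasible design each clause has a literal of value at least $1/3$, and hence above $0.85$. Rounding then satisfies the formula. ∎

### E. Proof of Theorem 4

We use the following result of Petrank [18], in the bounded-degree form given in [19]. There are constants $\Delta$ and $\epsilon_0>0$ such that, for graphs with all degrees between $1$ and $\Delta$, it is NP-hard to distinguish these two cases:

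- The graph is 3-colorable.
- Every assignment of three colors leaves at least an $\epsilon_0$ fraction of the edges monochromatic.

*Construction.* Take such a graph on $n$ vertices, and put

$$A=3\alpha(\Delta+1),\qquad B=A+\Delta\le4\alpha(\Delta+1),\qquad T=2/\rho,\qquad P=nBT^2.$$

Use one antenna per vertex, unit noise powers, and two kinds of users.

- Vertex $i$ has a user with deterministic channel $\mathbf u_i$ and target $3\alpha$.
- Edge $\{i,j\}$ has a user with channel $g_1\mathbf u_i+g_2\mathbf u_j$, where $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I_2)$, and target $1/(2B)$.

*A 3-colorable graph gives case (i).* Let $\chi(i)\in\{0,1,2\}$ be a proper coloring, and put $t_i=T^{\chi(i)}$. Serve vertex user $i$ with the beam $\sqrt{At_i}\,\mathbf u_i$. Serve an edge with $\chi(i)>\chi(j)$ with the beam $\sqrt{t_i}\,\mathbf u_i$.

Antenna $i$ radiates at most $Bt_i$, so the total power is at most $P$. Vertex user $i$ has SINR at least $At_i/(\Delta t_i+1)\ge3\alpha$.

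For the edge user we have $1\le t_j\le t_i/T$, and its outage implies

$$t_i|g_1|^2<\frac{Bt_i|g_1|^2+Bt_j|g_2|^2+1}{2B}.$$

This in turn implies $|g_1|^2<(|g_2|^2+1)/T$. The latter event has probability at most $2/T=\rho$.

*The other graphs give case (ii).* Suppose that some beamformers meet the relaxed targets with outage at most $\alpha\rho<1$. Let $\mathbf v_i\in\mathbb C^K$ list the coefficients of all the beams on antenna $i$. The total power is $\sum_i\|\mathbf v_i\|^2$.

Vertex user $i$ has SINR at least $3$. So $\|\mathbf v_i\|^2\ge3$, and at least $3/4$ of $\|\mathbf v_i\|^2$ lies in that user's own coordinate. The angle between $\mathbf v_i$ and this coordinate axis is thus at most $\pi/6$. Angles between complex lines obey the triangle inequality. Hence the angle between $\mathbf v_i$ and $\mathbf v_j$ is at least $\pi/6$ whenever $i\ne j$.

Consider an edge $\{i,j\}$ with $p=\|\mathbf v_i\|^2\ge p'=\|\mathbf v_j\|^2$. The Gram matrix of $\mathbf v_i$ and $\mathbf v_j$ has determinant at least $pp'/4$ and trace at most $2p$. Its smallest eigenvalue is therefore at least $p'/8$.

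The edge user receives the streams with amplitudes $\mathbf y=\bar g_1\mathbf v_i+\bar g_2\mathbf v_j$, so

$$\|\mathbf y\|^2\ge p'\|\mathbf g\|^2/8.$$

Its own amplitude is $\mathbf g^H\mathbf f$ for a fixed $\mathbf f\in\mathbb C^2$ with $0<\|\mathbf f\|^2\le2p$. Meeting the relaxed target $\gamma'=1/(2B\alpha)$ requires

$$|\mathbf g^H\mathbf f|^2\ge\tau\|\mathbf y\|^2,\qquad\tau=\frac{\gamma'}{1+\gamma'}\ge\frac1{4B\alpha}.$$

The ratio $|\mathbf g^H\mathbf f|^2/(\|\mathbf f\|^2\|\mathbf g\|^2)$ is uniform on $[0,1]$. The outage probability is therefore at least $\tau p'/(16p)$. Since it is at most $\alpha\rho$, we obtain

$$\frac p{p'}\ge\frac{\tau}{16\alpha\rho}\ge R:=\frac1{256(\Delta+1)\alpha^3\rho}.$$

Choose $c=\epsilon_0/\big(2^{30}\Delta(\Delta+1)^4\big)$. Then $R>1$, and the nonnegative integers $\lfloor\log_R\|\mathbf v_i\|^2\rfloor$ color the graph properly.

Reassign color $0$ to every vertex whose color is at least $3$. Every monochromatic edge now touches a reassigned vertex. The graph has at least $n/2$ edges, so at least $\epsilon_0n/(2\Delta)$ vertices were reassigned. Each of them has $\|\mathbf v_i\|^2\ge R^3$. The total power is thus at least

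$$\frac{\epsilon_0n}{2^{25}\Delta(\Delta+1)^3\alpha^9\rho^3}>\frac{16(\Delta+1)\alpha^2n}{\rho^2}\ge\alpha P,$$

where the strict inequality uses $\alpha^{11}\rho\le c$. This is case (ii). ∎

### F. Proof of Theorem 5

By (3) and Lemma 2(c), every design with outage at most $\rho\le1/e$ satisfies $\mathbb EL_k\le0$ for all $k$. Minimizing the power under these $K$ linear constraints is the classical downlink problem with known channel correlation matrices. When feasible, it has a rank-one optimal solution that can be computed in polynomial time [20]. That solution has power at most $P^\star(\rho)$.

Let $X_k=|\mathbf h_k^H\mathbf w_k|^2$ for this solution, so that $\mathbb EX_k\ge\gamma_k\mathbb EN_k$. Both $X_k$ and $N_k$ are nonnegative and log-concave. Lemma 2(d) gives

$$\Pr[N_k>\Lambda\,\mathbb EN_k]\le\frac\rho2,\qquad\Pr\left[X_k<\frac\rho2\,\mathbb EX_k\right]\le1-e^{-\rho/2}\le\frac\rho2.$$

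Outside these two events, the SINR is at least $\gamma_k\rho/(2\Lambda)$. ∎

### G. Proof of Theorem 6

For $\rho\le0.1$ we have $(0.99/1.01)\cdot1.5\,(2-1.5\rho)>e$. By Theorem 2, with probability at least $1-\delta$, the SDP returns covariances with power at most $P^\star(\rho)$ and outage at most $1.5\rho$.

Fix a user and drop its index. Put

$$a^2=\hat{\mathbf h}^H\mathbf S\hat{\mathbf h},\qquad Z=(\mathbf h-\hat{\mathbf h})^H\mathbf S(\mathbf h-\hat{\mathbf h}).$$

Since $1.5\rho\le1/e$, Lemma 2(c) gives $a^2+\mathbb EZ\ge\gamma\,\mathbb EN$. Condition (7) says that $\mathbb EZ\le\mathbb EN$. Hence $a>0$ and $\mathbb EZ\le a^2/(\gamma-1)$. By Lemma 2(d), the event

$$G=\{Z\le\eta^2a^2\}$$

fails with probability at most $\rho/2$.

The Cauchy–Schwarz inequality gives $\mathbf w\mathbf w^H\preceq\mathbf S$. Passing to the beamformers therefore increases neither the power nor any user's interference. Also, $\mathbf w^H\hat{\mathbf h}=a$. On $G$, the triangle inequality gives

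$$|\mathbf w^H\mathbf h|\ge(1-\eta)a,\qquad\mathbf h^H\mathbf S\mathbf h\le(1+\eta)^2a^2.\tag{11}$$

The second bound and the outage guarantee imply

$$\Pr[\gamma N>(1+\eta)^2a^2]\le2\rho.$$

Let $q$ be the function of Section III for the variable $N$. Put $v_0=\ln(1/(2\rho))$ and $v_1=\ln(2/\rho)$. The last display says that $\gamma q(v_0)\le(1+\eta)^2a^2$. By Lemma 2(d), $q(v_1)\le(v_1/v_0)\,q(v_0)$. Thus, except with probability $\rho/2$,

$$N\le\frac{v_1}{v_0}\cdot\frac{(1+\eta)^2a^2}{\gamma}.$$

Together with the first bound in (11), this gives the SINR in (8) with probability at least $1-\rho$. ∎

## References

[1] B. Khoshnevis and W. Yu, "Bit allocation laws for multi-antenna channel feedback quantization: Multi-user case," arXiv preprint, 2010.

[2] M. Botros Shenouda and T. N. Davidson, "Probabilistically-constrained approaches to the design of the multiple antenna downlink," *Proc. Asilomar Conf.*, 2008.

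[3] K.-Y. Wang, A. M.-C. So, T.-H. Chang, W.-K. Ma, and C.-Y. Chi, "Outage constrained robust transmit optimization for multiuser MISO downlinks: Tractable approximations by conic optimization," *IEEE Trans. Signal Process.*, 2014.

[4] X. He and Y.-C. Wu, "Tight probabilistic SINR constrained beamforming under channel uncertainties," *IEEE Trans. Signal Process.*, 2015.

[5] F. Sohrabi and T. N. Davidson, "Coordinate update algorithms for robust power loading for the MU-MISO downlink with outage constraints," *IEEE Trans. Signal Process.*, 2016.

[6] M. Medra, Y. Huang, and T. N. Davidson, "Offset-based beamforming: A new approach to robust downlink transmission," arXiv:1710.09786.

[7] L. Schynol and M. Pesavento, "Hybrid downlink beamforming with outage constraints under imperfect CSI using model-driven deep learning," arXiv:2601.04069.

[8] W.-K. Ma, J. Pan, A. M.-C. So, and T.-H. Chang, "Unraveling the rank-one solution mystery of robust MISO downlink transmit optimization: A verifiable sufficient condition via a new duality result," arXiv:1602.01569.

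[9] W.-C. Li, T.-H. Chang, and C.-Y. Chi, "Multicell coordinated beamforming with rate outage constraint, Part I: Complexity analysis," *IEEE Trans. Signal Process.*, 2015.

[10] R. T. Rockafellar and S. Uryasev, "Optimization of conditional value-at-risk," *J. Risk*, 2000.

[11] A. Nemirovski and A. Shapiro, "Convex approximations of chance constrained programs," *SIAM J. Optim.*, 2006.

[12] B. Grünbaum, "Partitions of mass-distributions and of convex bodies by hyperplanes," *Pacific J. Math.*, 1960.

[13] I. Pinelis, "Optimal tail comparison based on comparison of moments," in *High Dimensional Probability*, Birkhäuser, 1998.

[14] Y. Yu, "The shape of the noncentral chi-square density," arXiv preprint, 2011.

[15] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, 2018.

[16] L. Lovász and S. Vempala, "The geometry of logconcave functions and sampling algorithms," *Random Structures & Algorithms*, 2007.

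[17] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*. Springer, 1991.

[18] E. Petrank, "The hardness of approximation: Gap location," *Computational Complexity*, 1994.

[19] U. Feige, M. M. Halldórsson, G. Kortsarz, and A. Srinivasan, "Approximating the domatic number," *SIAM J. Comput.*, 2002.

[20] Y. Huang and D. P. Palomar, "Rank-constrained separable semidefinite programming with applications to optimal beamforming," *IEEE Trans. Signal Process.*, 2010.
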